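# The Exact Utility-Delay Tradeoff of Learning-Aided Stochastic Network Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much backlog and how much time a controller needs to operate a stochastic network within $O(\epsilon)$ of minimum cost when the system statistics are unknown. For polyhedral systems, Huang, Liu and Hao obtained $O(\log^2(1/\epsilon))$ delay with convergence time $O(\epsilon^{-2/3}\log(1/\epsilon))$. We show that the smallest possible average backlog is $(\kappa+o(1))\log(1/\epsilon)$, where $\kappa$ is the value of an explicit semi-infinite linear program. The lower bound holds for every policy, even one that knows the statistics. The upper bound is attained, without that knowledge, by an algorithm we call *Safety-stock Learning-Aided Control* (SLAC). Its multiplier estimate converges in $O(1)$ expected time, and its time averages converge in the optimal $O(1/\epsilon)$ time. These results hold for any number of queues and for Markovian network states.

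## 1 Introduction

Consider a network of queues whose operating conditions change at random. In each slot a controller sees the current conditions and picks an action, which incurs a cost, creates traffic and provides service. The controller wants a small average cost and short queues, but does not know the law of the conditions.

Backpressure [2] comes within $O(\epsilon)$ of the minimum cost by letting the queues grow to a Lagrange multiplier of size $\Theta(1/\epsilon)$. Huang, Liu and Hao [1] proposed to estimate this multiplier from past observations instead, a step they call *dual learning*. Their algorithms OLAC and OLAC2 have $O(\log^2(1/\epsilon))$ delay in polyhedral systems, and OLAC2 converges in $O(\epsilon^{-2/3}\log(1/\epsilon))$ slots. They left open the convergence time of OLAC and the fundamental limit on convergence.

This paper addresses both questions and determines the utility-delay tradeoff, including its leading constant. The contributions are the following.

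- We identify a constant $\kappa$ such that every policy within $\epsilon$ of the minimum cost has average backlog at least $(\kappa-o(1))\log(1/\epsilon)$ (Theorem 3).
- We give an algorithm, SLAC, with cost gap $O(\epsilon)$ and expected backlog at most $\kappa\log(1/\epsilon)+O(\log^{4/5}(1/\epsilon))$ in every slot (Theorems 1 and 2). It needs no prior statistics, drops no packets and works with FIFO queues. To our knowledge, the optimal constant was not previously known for general networks, even with known statistics.
- We show that SLAC converges in $O(1)$ expected time in the sense of [1], and in $O(1/\epsilon)$ time in the time-average sense of Neely [7] (Theorem 4). The second bound closes the logarithmic gap left in [7] and extends that result from one link to networks. We also prove that OLAC converges in $O(\log^2(1/\epsilon))$ expected time (Theorem 5).

Section 2 gives examples and reviews earlier work. Sections 3 to 5 set up the model and define $\kappa$. Section 6 presents SLAC, and Sections 7 and 8 analyze it. Section 9 concludes, and the proofs follow in the appendices.

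## 2 Motivating Examples

**Wireless link.** This system is taken from [7]. One packet arrives per slot. A transmission costs one unit of power and carries one packet with probability $3/4$, or two with probability $1/4$. The channel is seen before deciding. Efficient operation requires keeping packets in stock for the good slots. Our results show that the least average backlog at power gap $\epsilon$ is $(1+o(1))\log_3(1/\epsilon)$.

**Routing.** Now let each arrival join either of two queues, and let the transmitter choose which queue to serve. Either queue alone can be kept from emptying at no cost, but the pair cannot. Thus the stock that a network needs cannot be computed one queue at a time.

**Solutions.** The table lists the closest guarantees for polyhedral systems at cost gap $O(\epsilon)$, with $L=\log(1/\epsilon)$.

| Algorithm | Backlog or delay | Multiplier convergence | Time-average convergence |
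|---|---|---|---|
| Backpressure [1, 2, 8] | $O(1/\epsilon)$ | $\Theta(1/\epsilon)$ | $O(1/\epsilon)$, averaging after the transient |
| OLAC [1] | $O(L^2)$ | left open | – |
| OLAC2 [1] | $O(L^2)$, most packets | $O(\epsilon^{-2/3}L)$ | – |
| PLC [5], given a predictor with error $e_w$ | $O(L^2)$, most packets | $O(\min(\epsilon^{c/2-1},e_w/\epsilon)+L^2)$, $0<c<1$ | – |
| Neely [7], one link | $O(L)$ | – | $O(L/\epsilon)$ |
| **SLAC** | $\kappa L+O(L^{4/5})$ | $O(1)$ | $O(1/\epsilon)$ |

The polyhedral condition and the first $O(L^2)$ bounds under it are from [3, 4]. Neely [6] obtained the order $\Theta(L)$ for particular downlink and flow-control models, using exponential Lyapunov functions and drift steering. Order results for single queues appear in [9, 10], and an exact logarithmic constant is known for admission control of an M/M/1 queue [11]. In dynamic matching, Gupta [12] and Wei, Xu and Yu [13] obtain constant regret with signed virtual queues, which [13] combines with learned dual prices. SLAC uses both devices.

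Several other ideas are borrowed. Exact recovery of a sharp optimum from finitely many samples is due to Shapiro and Homem-de-Mello [14]. The index $R$ of Section 5 is a Markov version of the Aumann–Serrano riskiness [15], the reciprocal of the Lundberg exponent. That steep Lyapunov functions yield optimal tail exponents is known from work on queue overflow [16, 17]. Lemma 5 is a last-exit argument in the style of [18].

## 3 Notations

We write $\|\cdot\|$ for the Euclidean norm, $\succeq$ for the coordinatewise order, and $z^+,z^-$ for the positive and negative parts of $z$. A scalar added to a vector is added to every coordinate. Logarithms are natural unless a base is shown. The letter $C$, and the constants in $O(\cdot)$, depend on the network and its state law but never on $\epsilon$ or on time. The value of $C$ may change between occurrences.

## 4 System Model and Problem Formulation

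### 4.1 Network state

The state $S(t)$ is an irreducible Markov chain on a finite set $\mathcal S$, started arbitrarily at time $-1$ and unaffected by the controller. Its transition matrix $P$ and stationary law $\pi$ are unknown. The i.i.d. model of [1] is the case in which every row of $P$ equals $\pi$. We let $\mathcal F_t$ denote the history before slot $t$.

### 4.2 Cost, traffic, and service

There are $r$ queues. After seeing $S(t)=s$, the controller chooses an action $x\in\mathcal X^{(s)}$. This produces a cost $f(s,x)\in[-\delta,\delta]$, and arrival and service vectors $A(s,x),\mu(s,x)\in[0,\delta]^r$. These functions are known. For each $s$, the set of attainable pairs $(f,A-\mu)$ is compact, so that the per-slot minima below are attained.

### 4.3 Problem formulation

The queues start empty and evolve by
$$q(t+1)=[q(t)+A(t)-\mu(t)]^+.\tag{1}$$
For a causal, possibly randomized policy, define
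$$f_{\rm av}=\limsup_{T\to\infty}\frac1T\sum_{t<T}\mathbb Ef(t),\qquad \bar q_{\rm av}=\limsup_{T\to\infty}\frac1T\sum_{t<T}\mathbb E\|q(t)\|_1 .$$
The policy is *stable* if $\bar q_{\rm av}<\infty$. Let $f^*$ be the infimum of $f_{\rm av}$ over stable policies. The optimal utility-delay tradeoff is
$$q^*(\epsilon)=\inf\{\bar q_{\rm av}: f_{\rm av}\le f^*+\epsilon\},$$
where the infimum includes policies that know $P$.

## 5 The Dual Problem and the Safety-Stock Problem

### 5.1 The dual problem

It is convenient to allow fictitious arrivals $u$. The set of *padded outcomes* in state $s$ is
$$\mathcal Y_s=\{(f(s,x),\,A(s,x)-\mu(s,x)+u):\ x\in\mathcal X^{(s)},\ u\in[0,2\delta]^r\}.$$
It is compact, and each $(f,d)\in\mathcal Y_s$ has $\|d\|\le B:=3\delta\sqrt r$. For $\gamma\in\mathbb R^r$ put
$$g_s(\gamma)=\min_{(f,d)\in\mathcal Y_s}(f+\gamma\cdot d),\qquad g(\gamma)=\sum_s\pi_sg_s(\gamma).\tag{2}$$
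Let $g^0$ be the same function with $u$ fixed at $0$. This is the dual function of [1] with $V=1$, and $g=g^0$ on $\mathbb R^r_+$. Our only structural assumption is the polyhedral condition on that orthant.

**Assumption 1.** There are $\gamma^*\succeq0$ and $\rho>0$ such that
$$g(\gamma)\le g(\gamma^*)-\rho\|\gamma-\gamma^*\|\quad\text{for all }\gamma\succeq0.\tag{3}$$

We may take $\rho\le\delta$. With finite action sets, (3) holds whenever the dual maximizer is unique. Unlike [1], we do not assume that all constraints are tight at the optimum.

### 5.2 The safety-stock problem

The *reduced cost* of an outcome is $c_s(f,d)=f+\gamma^*\cdot d-g_s(\gamma^*)\ge0$. For $w\in\mathbb R^r$ define
$$h_s(w)=\max\{w\cdot d:\ (f,d)\in\mathcal Y_s,\ c_s(f,d)=0\},\qquad h(w)=(h_s(w))_{s\in\mathcal S}.\tag{4}$$
This is the largest increase of $w\cdot q$ available at zero reduced cost. Each $h_s$ is positively homogeneous and $B$-Lipschitz.

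Call $a>0$ *admissible* for $y\in\mathbb R^{\mathcal S}$ if some $\varphi\in\mathbb R^{\mathcal S}$ satisfies
$$\sum_{s'}P_{ss'}\exp\big(-(y_{s'}+\varphi_{s'}-\varphi_s)/a\big)\le1\quad\text{for all }s.\tag{5}$$
By the Perron–Frobenius theorem, this holds exactly when the matrix $(P_{ss'}e^{-y_{s'}/a})$ has spectral radius at most $1$. For i.i.d. states it reads $\sum_s\pi_se^{-y_s/a}\le1$.

Let $R(y)\in[0,\infty]$ be the infimum of the admissible values, and put $\sigma(w)=R(h(w))$. The *safety-stock problem* is
$$\boxed{\ \kappa=\min\Big\{\sum_jb_j:\ b\succeq0,\ \ w\cdot b\ge\sigma(w)\ \text{ for all }w\succeq0\Big\}.\ }\tag{6}$$
Lemma 2 below shows that $\sigma(w)\le C\|w\|$, so the problem is feasible and the minimum is attained.

For the link of Section 2, $\gamma^*=1$ and $h(1)=(1,-1)$. The condition $\frac34e^{-1/a}+\frac14e^{1/a}\le1$ gives $\kappa=1/\log3$. In the routing example, $\sigma(1,0)=\sigma(0,1)=0$ but $\sigma(1,1)=1/\log3$.

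## 6 Safety-Stock Learning-Aided Control

### 6.1 Intuition

Under (3), the empirical multiplier soon equals $\gamma^*$ exactly. The remaining task is to choose among outcomes of nearly zero reduced cost so that valuable service is rarely wasted. Even if all this freedom is used to protect $w\cdot q$, that quantity falls by $x$ with probability about $e^{-x/\sigma(w)}$. A stock $b\log(1/\epsilon)$ must therefore satisfy the constraints of (6). SLAC protects all directions at once, using exponential weights whose rates are set by an empirical solution of (6).

### 6.2 Dual learning and stock learning

Given $\epsilon$, set
$$V=1/\epsilon,\quad L=\log V,\quad \xi=L^{-1/4},\quad\eta=L^{-1/5},\quad T_l=\lceil L^2\rceil .$$

Let $\hat\pi(t)$ be the empirical law of $S(0),\dots,S(t-1)$. As in [1], let $\beta(t)$ maximize $\sum_s\hat\pi_s(t)g_s(\beta)$ over $\beta\succeq0$. Put $\beta(t)=0$ if $t=0$ or no maximizer exists.

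The stock vector is learned once. Put $b(t)=0$ for $t<T_l$. At time $T_l$, solve (6) with $\gamma^*$ replaced by $\beta(T_l)$ and $P$ replaced by the empirical transition matrix $\hat P$ on the observed states. Let $b(t)$ equal this solution for all $t\ge T_l$. If $\hat P$ is not an irreducible stochastic matrix, or the problem is infeasible, keep $b(t)=0$.

### 6.3 SLAC

For $\alpha>0$, define the $C^2$ function
$$F_\alpha(z)=\begin{cases}z^2/2,&z\ge0,\\ (\cosh(\alpha z)-1)/\alpha^2,&z<0.\end{cases}\tag{7}$$
The algorithm keeps a signed counter $Z(t)\in\mathbb R^r$, with $Z(0)=0$.

**SLAC.** In each slot $t$:

- *(Learning)* Compute $\beta(t)$ and $b(t)$, and set $\alpha_j(t)=\xi^3/(b_j(t)+\eta)$.
- *(Weights)* Set $W_j(t)=F'_{\alpha_j(t)}(Z_j(t))$ and $w(t)=-W(t)/\|W(t)\|$, with $w(t)=0$ if $W(t)=0$. The effective backlog is $Q(t)=V\beta(t)-w(t)$.
- *(Action selection)* Choose $(f(t),d(t))\in\mathcal Y_{S(t)}$ to minimize $Vf+Q(t)\cdot d$, and take the corresponding action.
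- *(Update)* Update the queues by (1), and set $Z(t+1)=Z(t)+d(t)+\epsilon\mathbf 1$. ◇

Action selection is the usual Backpressure step with weights $Q(t)$, together with the choice $u_j=2\delta$ if $Q_j(t)<0$ and $u_j=0$ otherwise. The padding enters only the counter.

Call slot $t$ *good* if $\beta(t)=\gamma^*$, and *bad* otherwise. Let $c(t)$ be the reduced cost of the chosen outcome. In a good slot, comparison with the maximizer in (4) gives $Vc(t)-w(t)\cdot d(t)\le-h_{S(t)}(w(t))$. Hence
$$w(t)\cdot d(t)\ge h_{S(t)}(w(t)),\qquad c(t)\le2B\epsilon.\tag{8}$$

## 7 Performance Analysis

From now on Assumption 1 holds, and $\epsilon$ is below a threshold that depends on the network and on $P$. In particular $\alpha_j(t)\le\xi^2\le1$ and $\epsilon\sqrt r\le B$, so $Z$ moves by at most $2B$ per slot.

### 7.1 Preliminaries

The first lemma shows that dual learning is exact.

**Lemma 1.**

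(a) $\sum_s\pi_sh_s(w)\ge\rho\|w\|$ for all $w\in\mathbb R^r$.

(b) $\Pr\{\text{slot }t\text{ is bad}\}\le Ce^{-t/C}$.

*Proof.* See Appendix A.

**Lemma 2.** There are constants $a_0,K>0$ and $H\ge2$ such that the following hold for every unit vector $w$ and every $v\in[0,\rho/4]$.

(a) $R(h(w)-v)\le\min\{a_0,\ R(y)+K(v+\|y-h(w)\|_\infty)\}$ for all $y\in\mathbb R^{\mathcal S}$.

(b) If $\lambda>0$ and $\lambda R(h(w)-v)<1$, then for all $t$ and $\ell$,
$$\mathbb E\Big[\exp\Big(-\lambda\Big(H+\sum_{i<\ell}\big(h_{S(t+i)}(w)-v\big)\Big)\Big)\Bigm|\mathcal F_t\Big]\le1.$$

(c) If $e^{-\xi}P\le\hat P\le e^\xi P$ entrywise, and $\hat\sigma$ is defined like $\sigma$ with $\hat P$ in place of $P$, then $|\hat\sigma(w)-\sigma(w)|\le Ka_0\xi$.

*Proof.* See Appendix B.

We measure the size of the counter by
$$X(t)=\Big(2\sum_jF_{\alpha_j(t)}(Z_j(t))\Big)^{1/2}\ \ge\ \|Z(t)\|.$$
The next lemma is the main estimate. We use it once with a fixed moment order $k$, and once with $k$ of order $L^{3/4}$.

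**Lemma 3.** Suppose $\alpha(\cdot)$ is constant on the frame $\{t,\dots,t+\ell-1\}$, and let $I$ be the indicator that all slots of the frame are good. Let $k\ge2$ and $0<v\le\rho/4$. Write $X,W,w$ for the values at time $t$. If $X\ge2$ and
$$\epsilon\sqrt r+12B^2\ell(\xi^2+1/X)+H/\ell\le v/2,\tag{9}$$
$$k\|W\|\,R(h(w)-v)<X^2,\tag{10}$$
then $\mathbb E[X(t+\ell)^kI\mid\mathcal F_t]\le(X-1)^k$.

*Proof.* See Appendix C.

**Lemma 4.** Under SLAC, $\sup_t\mathbb EX(t)^4\le C$.

*Proof.* See Appendix D.

### 7.2 Performance of SLAC

**Theorem 1.** Under SLAC,
$$\sup_{t\ge0}\ \mathbb E\|q(t)\|_1\le\kappa\log(1/\epsilon)+O\big(\log^{4/5}(1/\epsilon)\big).$$

*Proof.* See Appendix E.

**Theorem 2.** We have $f^*=g(\gamma^*)$. Under SLAC, for every $T\ge1$ and every queue $j$,
$$\frac1T\sum_{t<T}\mathbb Ef(t)\le f^*+C\epsilon+\frac CT,\qquad\frac1T\sum_{t<T}\mathbb E[A_j(t)-\mu_j(t)]\le\frac CT-\epsilon .$$

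*Proof.* See Appendix F.

### 7.3 Optimality of the tradeoff

**Theorem 3.** For every $\kappa'<\kappa$ and all sufficiently small $\epsilon$, every policy with $f_{\rm av}\le f^*+\epsilon$ has $\bar q_{\rm av}\ge\kappa'\log(1/\epsilon)$.

*Proof.* See Appendix G.

Running SLAC with parameter $\epsilon/C$ and combining the three theorems determines the tradeoff.

**Corollary 1.** $\displaystyle\lim_{\epsilon\downarrow0}\frac{q^*(\epsilon)}{\log(1/\epsilon)}=\kappa$.

Thus prior knowledge of the statistics does not improve the coefficient of $\log(1/\epsilon)$.

## 8 Convergence Time Analysis

Following [1], the *$\zeta$-convergence time* of an algorithm with effective backlog $Q(t)$ is
$$T_\zeta=\inf\{t:\|Q(t)-V\gamma^*\|\le\zeta\}.$$
Following [7], its *time-average convergence time* is the time after which the expected cost gap and the expected excess of arrivals over service, both averaged from slot $0$, remain at most $O(\epsilon)$.

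### 8.1 Convergence time of SLAC

**Theorem 4.** There is a random time $N$, with $\Pr\{N>t\}\le Ce^{-t/C}$, such that $\|Q(t)-V\gamma^*\|\le1$ for all $t\ge N$. In particular, $\mathbb ET_1=O(1)$. The time-average convergence time of SLAC is $O(1/\epsilon)$.

*Proof.* In a good slot, $Q(t)-V\gamma^*=-w(t)$. Let $N$ be the first time from which all slots are good, and sum the bound of Lemma 1(b). The last claim is Theorem 2 with $T\ge1/\epsilon$. ∎

Neither order can be improved. This is clear for the first. For the second, [7, Section III] gives a link and two channel laws such that any algorithm not told the law needs $\Omega(1/\epsilon)$ slots, under one of them, to bring both averages within $\epsilon$. Both systems have finite action sets and a unique multiplier, so they satisfy Assumption 1.

### 8.2 Convergence time of OLAC

OLAC [1] minimizes $Vf+Q(t)\cdot(A-\mu)$ with $Q(t)=V\beta(t)+q(t)-\theta$, for a fixed $\theta\succeq0$. Lemma 1 also bounds its convergence time.

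**Theorem 5.** Suppose, as in [1], that the states are i.i.d. and that $g^0$ satisfies (3) on all of $\mathbb R^r$. Let $D=B^2/\rho$. Then under OLAC,
$$\mathbb ET_D\le2\|\theta\|/\rho+O(1).$$
For the choice $\theta_j=\log^2V$ made in [1], this is $O(\log^2(1/\epsilon))$.

*Proof.* See Appendix H.

## 9 Conclusion

For polyhedral networks, one learning algorithm attains the optimal backlog constant and the optimal order of convergence under both definitions. The results are asymptotic in $\epsilon$ for a fixed network, and three questions remain. The error term $O(\log^{4/5}(1/\epsilon))$ is not claimed to be tight. We have not studied the complexity of solving (6), which SLAC does once. The leading constants for non-polyhedral systems are also outside the scope of this paper.

## Appendix A – Proof of Lemma 1

We first record two standard facts. Since $P$ is irreducible, for each $y\in\mathbb R^{\mathcal S}$ the Poisson equation
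$$\sum_{s'}P_{ss'}(y_{s'}+\varphi_{s'}-\varphi_s)=\pi\cdot y\quad\text{for all }s\tag{11}$$
has a solution with $\|\varphi\|_\infty\le C\|y\|_\infty$. Hence $\sum_{\tau<t}(y_{S(\tau)}-\pi\cdot y)$ differs by a bounded amount from a martingale with bounded increments. Azuma's inequality then gives
$$\Pr\{\|\hat\pi(t)-\pi\|_1\ge x\}\le Ce^{-tx^2/C},\qquad0<x\le1.\tag{12}$$
The same bound holds for the chain of consecutive pairs, which is irreducible on $\{(s,s'):P_{ss'}>0\}$.

(a) For any $\gamma\in\mathbb R^r$,
$$g(\gamma)=g^0(\gamma)-2\delta\|\gamma^-\|_1\le g(\gamma^+)-\delta\|\gamma^-\|_1\le g(\gamma^*)-\rho\|\gamma-\gamma^*\|.$$
The first inequality uses $|A_j-\mu_j|\le\delta$, and the second uses (3) and $\rho\le\delta$.

Let $(f_n,d_n)$ attain $g_s(\gamma^*-w/n)$. Then
$$g_s(\gamma^*-w/n)=g_s(\gamma^*)+c_s(f_n,d_n)-w\cdot d_n/n .$$
Continuity of $g_s$ forces $c_s(f_n,d_n)\to0$. By compactness,
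$$\limsup_n\ n\,[g_s(\gamma^*)-g_s(\gamma^*-w/n)]\le\limsup_n\, w\cdot d_n\le h_s(w).$$
Averaging over $\pi$ proves (a).

(b) Restricting the minimum in (2) to outcomes of zero reduced cost gives $g_s(\gamma)\le g_s(\gamma^*)-h_s(\gamma^*-\gamma)$. With (a), this yields
$$\sum_s\hat\pi_s(t)\,[g_s(\gamma)-g_s(\gamma^*)]\le-\big(\rho-B\|\hat\pi(t)-\pi\|_1\big)\|\gamma-\gamma^*\|.$$
So $\gamma^*$ is the unique empirical maximizer whenever $\|\hat\pi(t)-\pi\|_1<\rho/B$. Now apply (12). ∎

## Appendix B – Proof of Lemma 2

By (5), $R$ is nonincreasing and positively homogeneous. It is also subadditive. Indeed, if $(a,\varphi)$ satisfies (5) for $y$ and $(a',\varphi')$ does so for $y'$, then convexity of the exponential shows that $(a+a',\varphi+\varphi')$ does so for $y+y'$. Write $h=h(w)$.

(a) Solve (11) for $y=h-\rho/2$. By Lemma 1(a), the quantities $y_{s'}+\varphi_{s'}-\varphi_s$ have mean at least $\rho/2$ under each row of $P$. They are bounded in absolute value by a constant $C_0\ge\rho$ that does not depend on $w$.

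Put $a_0=2C_0^2/\rho$. Since $e^{-x}\le1-x+x^2$ for $|x|\le1$, the left side of (5) at $a=a_0$ is at most
$$1-\frac{\rho}{2a_0}+\frac{C_0^2}{a_0^2}=1.$$
Thus $a_0$ is admissible for $h-\rho/2$, and hence for $h-v$.

For arbitrary $y$, put $\vartheta=4(v+\|y-h\|_\infty)/\rho$. Then $h-v\succeq y-\vartheta\rho/4$ and $h-v\succeq h-\rho/4$, so
$$(1+\vartheta)(h-v)\succeq y+\vartheta(h-\rho/2).$$
It follows that $R(h-v)\le R(y)+\vartheta a_0$. This proves (a) with $K=4a_0/\rho$.

(b) Choose $a\le\min(a_0,1/\lambda)$ admissible for $y=h-v$, with corresponding vector $\varphi$. Each term in (5) is at most $1$. So whenever $P_{ss'}>0$,
$$\varphi_s-\varphi_{s'}\le B+a_0\log(1/P_{ss'}).$$
By irreducibility, $\max\varphi-\min\varphi\le H$ for a constant $H\ge2$. Iterating (5) over $\ell$ slots, the $\varphi$ terms telescope. This gives the claimed inequality with $1/a$ in place of $\lambda$. Since $\lambda a\le1$, Jensen's inequality gives it for $\lambda$.

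(c) For small $\epsilon$ we have $a_0\xi\le\rho/4$. Any $a\le a_0$ that is admissible for $h-a_0\xi$ under $P$ is admissible for $h$ under $\hat P$. So (a) gives
$$\hat\sigma(w)\le\min\{a_0,\ \sigma(w)+Ka_0\xi\}.$$
Conversely, if $a$ is admissible for $h$ under $\hat P$, it is admissible for $h+a\xi$ under $P$. Then (a) with $v=0$ gives $\sigma(w)\le a+Ka\xi$. Let $a\downarrow\hat\sigma(w)\le a_0$. ∎

## Appendix C – Proof of Lemma 3

**Properties of the potential.** Fix rates $\alpha_j\le\xi^2$. Write $F_j=F_{\alpha_j}(z_j)$, $\Phi(z)=\sum_jF_j$, $W=\nabla\Phi(z)$ and $X=\sqrt{2\Phi(z)}$. We have $W_j^2=2F_j$ if $z_j\ge0$, and $W_j^2=2F_j+\alpha_j^2F_j^2$ otherwise. Also
$$X\ge\frac2{\alpha_j}\sinh\frac{\alpha_jz_j^-}{2}\ge e^{\alpha_jz_j^-/2}-1.$$
Therefore
$$|W_j|\le\alpha_jF_j+\sqrt{2F_j},\qquad X\le\|W\|\le X+\tfrac12\xi^2X^2,\qquad z_j^-\le\frac2{\alpha_j}\log(1+X).\tag{13}$$

Away from the origin, $\|\nabla X\|=\|W\|/X\le1+\xi^2X/2$. Moreover, $F_\alpha$ is nondecreasing in $\alpha$ and $\alpha_j(t)$ is nonincreasing in $t$, so the update at $T_l$ cannot increase $X$. Gronwall's inequality now gives, on every sample path,
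$$X(t+i)\le e^{B\xi^2i}\,\big(X(t)+2Bi\big).\tag{14}$$

**The frame estimate.** Let $\Phi$ use the rates $\alpha(t)$. The function $\log F_\alpha''$ is $\alpha$-Lipschitz, and $F''_\alpha\le1+\alpha|F'_\alpha|$. Condition (9) implies $2B\ell\xi^2\le1/6$. Hence, within distance $2B\ell$ of $Z(t)$, the Hessian of $\Phi$ has norm at most
$$\Gamma=2(1+\xi^2\|W\|).$$
In particular, $\|W(\tau)-W\|\le2B\ell\Gamma$ throughout the frame.

In a good slot $\tau$ of the frame, Taylor's formula and (8) give
$$\begin{aligned}\Phi(Z(\tau+1))-\Phi(Z(\tau))&\le-h_{S(\tau)}(-W(\tau))+\epsilon\mathbf 1\cdot W(\tau)+2B^2\Gamma\\&\le-h_{S(\tau)}(-W)+\epsilon\sqrt r\,\|W\|+6B^2\ell\Gamma\\&\le\|W\|\big(-h_{S(\tau)}(w)+v/2-H/\ell\big).\end{aligned}$$
The second line uses that $W'\mapsto-h_s(-W')+\epsilon\mathbf 1\cdot W'$ is $2B$-Lipschitz. The third uses (9) and $\|W\|\ge X$.

Put $\lambda=k\|W\|/X^2$, which is at least $k/X$. Sum over the frame and use $1+x\le e^x$ to obtain
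$$\Big(\frac{X(t+\ell)}X\Big)^kI\le e^{-\lambda\ell v/2}\exp\Big(-\lambda\Big(H+\sum_{i<\ell}\big(h_{S(t+i)}(w)-v\big)\Big)\Big).$$
By (10) and Lemma 2(b), the last factor has conditional mean at most $1$. By (9), $\ell v/2\ge H\ge2$. Since $X\ge2$,
$$\mathbb E[X(t+\ell)^kI\mid\mathcal F_t]\le\big(Xe^{-2/X}\big)^k\le(X-1)^k.\qquad∎$$

## Appendix D – Proof of Lemma 4

The following lemma turns a drift bound into a moment bound that is uniform in time.

**Lemma 5.** Let $Y_n\ge0$ be adapted to $(\mathcal G_n)_{n\ge0}$, and let $k>2$ and $y_0\ge1$. Let $E_n\in\mathcal G_{n+1}$ be events with $E_n\subseteq\{Y_n\ge y_0\}$, and put $E_{-1}=\emptyset$. Suppose that $\mathbb E[Y_{n+1}^k1_{E_n}\mid\mathcal G_n]\le(Y_n-1)^k$ on $\{Y_n\ge y_0\}$. Then
$$\sup_n\mathbb EY_n^{k-2}\le2\sup_{i\ge0}\mathbb E\big[(Y_i+1)^k1_{E_{i-1}^c}\big].$$

*Proof.* For $0\le i\le n$, let $J_{i,n}$ indicate that $E_{i-1}$ fails while $E_i,\dots,E_{n-1}$ all hold. Then $\sum_{i\le n}J_{i,n}=1$. By the conditional Minkowski inequality, for each $x\ge0$,
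$$\mathbb E[(Y_{n+1}+x+1)^k1_{E_n}\mid\mathcal G_n]\le(Y_n+x)^k.$$
So $\mathbb E[(Y_n+n-i+1)^kJ_{i,n}]$ is nonincreasing in $n\ge i$. Consequently,
$$\mathbb E[Y_n^{k-2}J_{i,n}]\le(n-i+1)^{-2}\,\mathbb E\big[(Y_i+1)^k1_{E_{i-1}^c}\big].$$
Sum over $i$. ∎

*Proof of Lemma 4.* Take $k=6$, $v=\rho/4$ and $\ell=\lceil32H/\rho\rceil$. By (13) and Lemma 2(a), there is a constant $y_0\ge2$ such that (9) and (10) hold whenever $X\ge y_0$ and $\epsilon$ is small.

Let $t_n=(T_l\bmod\ell)+n\ell$, so that $\alpha(\cdot)$ is constant on each frame $[t_n,t_{n+1})$. Put $Y_n=X(t_n)$. Let $E_n$ be the event that $Y_n\ge y_0$ and all slots of this frame are good. By Lemma 3, the hypothesis of Lemma 5 holds.

By (14), $Y_0\le C$. If $i\ge1$ and $E_{i-1}$ fails, one of two things happens.

- We have $Y_{i-1}<y_0$. Then $Y_i\le C$ by (14).
- Frame $i-1$ contains a bad slot. This has probability at most $Ce^{-t_i/C}$, while $Y_i\le2Bt_ie^{B\xi^2t_i}$ always holds by (14).

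Since $\xi\to0$ with $\epsilon$, both cases contribute at most $C$ to $\mathbb E[(Y_i+1)^61_{E_{i-1}^c}]$. Lemma 5 gives $\sup_n\mathbb EY_n^4\le C$, and (14) extends the bound to all slots. ∎

## Appendix E – Proof of Theorem 1

**Step 1: the learned stock.** Let $G_0\in\mathcal F_{T_l}$ be the event that slot $T_l$ is good and $e^{-\xi}P\le\hat P\le e^\xi P$. Let $G\subseteq G_0$ be the event that, in addition, all later slots are good. Apply (12) to consecutive pairs with $x=\xi/C$, and use Lemma 1(b). Since $T_l\xi^2\ge L^{3/2}$,
$$\Pr\{G^c\}\le Ce^{-L^{3/2}/C}.$$
Write $b=b(T_l)$ and $\alpha_j=\alpha_j(T_l)$. On $G_0$, Lemma 2(c) shows that adding $Ka_0\xi\mathbf 1$ to a feasible point of either the true or the empirical problem (6) gives a feasible point of the other. Therefore
$$\sum_jb_j\le\kappa+C\xi,\qquad\sigma(w)\le\sum_j(b_j+C\xi)w_j\quad\text{for all }w\succeq0.\tag{15}$$

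**Step 2: a high moment.** Condition on $\mathcal F_{T_l}$ and work on $G_0$. Put
$$k=2(1-\eta)\xi^{-3},\qquad m=k-2,\qquad\ell=\lceil1/\xi\rceil .$$
Consider a time $t\ge T_l$ with $X\ge L=\xi^{-4}$. The left side of (9) is $O(\xi)$, so (9) holds with $v=C_1\xi$ for a suitable constant $C_1$.

To check (10), note that $w^+=W^-/\|W\|$, $w^-=W^+/\|W\|$ and $\|W^+\|=\|Z^+\|\le X$. Then
$$\begin{aligned}\|W\|\,R(h(w)-v)&\le\sigma(W^-)+Kv\|W\|+KB\|W^+\|\\&\le\sum_j(b_j+\eta)W_j^-+CX\\&\le\tfrac12\xi^3X^2+CX\\&\le\tfrac12\xi^3X^2(1+C\xi).\end{aligned}$$
The first line is Lemma 2(a) with $y=h(w^+)$. The second uses (15), $\|W\|\le\|W^-\|_1+X$ and $\xi=o(\eta)$. The third uses (13) and $(b_j+\eta)\alpha_j=\xi^3$. The last uses $X\ge\xi^{-4}$. Since $(1-\eta)(1+C\xi)<1$ for small $\epsilon$, condition (10) holds.

Let $Y_n=X(T_l+n\ell)$ if all slots in $[T_l,T_l+n\ell)$ are good, and let $Y_n=0$ otherwise. By Lemma 3, Lemma 5 applies with $E_n=\{Y_n\ge L\}$. By (14), $X(t+i)\le2X(t)+L$ for $0\le i\le\ell$. In particular, $Y_n<L$ implies $Y_{n+1}\le3L$. Hence
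$$\sup_n\mathbb E[Y_n^m\mid\mathcal F_{T_l}]\le2\,(X(T_l)+4L)^k.$$

For $\tau\in[T_l+n\ell,T_l+(n+1)\ell)$, put $U(\tau)=1+L+2Y_n$. On $G$ we have $1+X(\tau)\le U(\tau)$. Since $k\le2m$ and $L$ is large, Minkowski's inequality gives
$$\mathbb E[U(\tau)^m\mid\mathcal F_{T_l}]\le(X(T_l)+L)^{3m}\quad\text{on }G_0.\tag{16}$$

**Step 3: from the counter to the queues.** Unrolling (1) and using $A-\mu\preceq d$ gives
$$q_j(t)=\max_{0\le\tau\le t}\sum_{i=\tau}^{t-1}\big(A_j(i)-\mu_j(i)\big)\le Z_j(t)+M_j,$$
where $M_j=\max_{0\le\tau\le t}[Z_j^-(\tau)-\epsilon(t-\tau)]\ge0$. Define
$$N_j=\max_{T_l\le\tau\le t}\Big[\frac2{\alpha_j}\log U(\tau)-\epsilon(t-\tau)\Big]\ge0,$$
with $N_j=0$ if $t<T_l$. By the last inequality in (13),
$$q_j(t)\le X(t)+\max_{\tau\le T_l}X(\tau)+M_j1_{G^c}+N_j1_{G_0}.$$

By Lemma 4, the first term has mean $O(1)$. The second has mean at most $(C(T_l+1))^{1/4}=O(\sqrt L)$.

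For the third term, the inequality $((x-y)^+)^2\le x^4/y^2$ for $x\ge0$, $y>0$, together with Lemma 4, gives
$$\mathbb EM_j^2\le C+C\sum_{n\ge1}(\epsilon n)^{-2}\le Ce^{2L}.$$
By the Cauchy–Schwarz inequality and Step 1, $\mathbb E[M_j1_{G^c}]=O(1)$.

For the fourth term, put
$$\nu_j=\frac{m\alpha_j}{2}=\frac{1-\eta-\xi^3}{b_j+\eta}.$$
On $G_0$, (15) gives $\nu_j\ge1/C$ and $\sum_j1/\nu_j\le\kappa+C\eta$. For $t\ge T_l$, Jensen's inequality and (16) give, on $G_0$,
$$\begin{aligned}\nu_j\,\mathbb E[N_j\mid\mathcal F_{T_l}]&\le\log\sum_{\tau=T_l}^te^{-\nu_j\epsilon(t-\tau)}\,\mathbb E[U(\tau)^m\mid\mathcal F_{T_l}]\\&\le\log\Big(1+\frac1{\nu_j\epsilon}\Big)+3m\log(X(T_l)+L).\end{aligned}$$
The first summand is at most $L+C$. Also $m\le2L^{3/4}$, and $\mathbb E\log(X(T_l)+L)\le\log(C+L)$ by Lemma 4. Therefore
$$\sum_j\mathbb E[N_j1_{G_0}]\le(\kappa+C\eta)\big(L+CL^{3/4}\log L\big)=\kappa L+O(L^{4/5}).$$
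None of the four bounds depends on $t$. ∎

## Appendix F – Proof of Theorem 2

Take any process of padded outcomes $(f(t),d(t))\in\mathcal Y_{S(t)}$, with reduced costs $c(t)$. By definition, $f(t)=g_{S(t)}(\gamma^*)+c(t)-\gamma^*\cdot d(t)$. Applying (11) to $y_s=g_s(\gamma^*)$ gives
$$\sum_{t<T}\mathbb Ef(t)=Tg(\gamma^*)+\sum_{t<T}\mathbb Ec(t)-\gamma^*\cdot\mathbb E\sum_{t<T}d(t)+O(1).\tag{17}$$

Under SLAC, $\sum_{t<T}d(t)=Z(T)-\epsilon T\mathbf 1$, and $\mathbb E\|Z(T)\|\le C$ by Lemma 4. Since $A-\mu\preceq d$, the second inequality of the theorem follows.

Reduced costs are bounded, so (8) and Lemma 1(b) give $\sum_{t<T}\mathbb Ec(t)\le2B\epsilon T+C$. Then (17) gives the first inequality with $g(\gamma^*)$ in place of $f^*$. SLAC is stable by Theorem 1, so letting $\epsilon\downarrow0$ shows that $f^*\le g(\gamma^*)$.

For the reverse inequality, take any stable policy and set $d(t)=q(t+1)-q(t)$. Unused service lies in $[0,\delta]^r$, so $(f(t),d(t))\in\mathcal Y_{S(t)}$. Moreover $\sum_{t<T}d(t)=q(T)$. Stability implies that $\mathbb E\|q(T)\|_1$ is bounded along some sequence $T\to\infty$. Since $c(t)\ge0$, (17) gives $f_{\rm av}\ge g(\gamma^*)$. ∎

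## Appendix G – Proof of Theorem 3

It suffices to consider a stable policy with $f_{\rm av}\le f^*+\epsilon$. Set $d(t)=q(t+1)-q(t)$ as in Appendix F. Choose a sequence $T\to\infty$ along which $\mathbb E\|q(T)\|_1$ is bounded and $\frac1T\sum_{t<T}\mathbb Eq(t)$ converges to a vector $\bar q$. Then $\|\bar q\|_1\le\bar q_{\rm av}$. By (17) and $f^*=g(\gamma^*)$, along this sequence,
$$\limsup\frac1T\sum_{t<T}\mathbb Ec(t)\le\epsilon.\tag{18}$$

Fix $w\succeq0$ with $\sigma(w)>1$. The value $1$ is not admissible for $h(w)$, so the matrix $(P_{ss'}e^{-h_{s'}(w)})$ has Perron eigenvalue $\Lambda>1$. Let $\psi$ be a positive right eigenvector with $\max_s\psi_s=1$. Choose $\zeta>0$ such that $\Lambda'=\Lambda e^{-\zeta}>1$.

The outcomes in $\mathcal Y_s$ with $w\cdot d\ge h_s(w)+\zeta$ form a compact set on which $c_s$ is positive. Hence there is a constant $C_w$ such that
$$e^{-w\cdot d}\ge e^{-h_s(w)-\zeta}-C_w\,c_s(f,d)\quad\text{for all }s\text{ and }(f,d)\in\mathcal Y_s.$$

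Put $Y(t)=e^{-w\cdot q(t)}\psi_{S(t-1)}$, which lies in $(0,1]$. The last inequality and the eigenvector equation give
$$\mathbb EY(t+1)\ge\Lambda'\,\mathbb EY(t)-C_w\,\mathbb Ec(t).$$
Summing over $t$,
$$(\Lambda'-1)\sum_{t<T}\mathbb EY(t)\le1+C_w\sum_{t<T}\mathbb Ec(t).$$
Divide by $T$, apply Jensen's inequality and use (18). This yields $(\Lambda'-1)(\min_s\psi_s)\,e^{-w\cdot\bar q}\le C_w\epsilon$. Equivalently,
$$w\cdot\bar q\ge\log(1/\epsilon)-C'_w,\tag{19}$$
where $C_w'$ depends on neither the policy nor $\epsilon$.

Suppose the theorem fails for some $\kappa'<\kappa$. Then there are $\epsilon_n\to0$ and corresponding policies with $\|\bar q^{(n)}\|_1\le\kappa'\log(1/\epsilon_n)$. Along a subsequence, $\bar q^{(n)}/\log(1/\epsilon_n)$ converges to some $b\succeq0$ with $\sum_jb_j\le\kappa'$.

By (19), $w\cdot b\ge1$ whenever $w\succeq0$ and $\sigma(w)>1$. Since $\sigma$ is positively homogeneous, $w\cdot b\ge\sigma(w)$ for all $w\succeq0$. Thus $b$ is feasible for (6), which contradicts $\kappa'<\kappa$. ∎

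## Appendix H – Proof of Theorem 5

Put $y(t)=q(t)-\theta$. In a good slot, OLAC minimizes the unpadded Lagrangian at $\gamma=\gamma^*+y(t)/V$. Evaluating the same actions at $\gamma^*$ and averaging over $S(t)$ gives
$$y(t)\cdot\mathbb E[A(t)-\mu(t)\mid\mathcal F_t]\le V\big(g^0(\gamma)-g^0(\gamma^*)\big)\le-\rho\|y(t)\|.$$
Projection onto $\mathbb R^r_+$ is nonexpansive and fixes $\theta$. So in a good slot with $\|y(t)\|\ge D$,
$$\mathbb E[\|y(t+1)\|^2\mid\mathcal F_t]\le\|y(t)\|^2-2\rho\|y(t)\|+B^2\le(\|y(t)\|-\rho/2)^2.$$
By Jensen's inequality, $\|y\|$ has drift at most $-\rho/2$ in such a slot. In a bad slot it increases by at most $B$.

Let $\tau$ be the first good slot with $\|y(\tau)\|\le D$. This is a stopping time, and $T_D\le\tau$. Summing the drift up to $\min(\tau,n)$ and using Lemma 1(b),
$$\frac\rho2\,\mathbb E\min(\tau,n)\le\|\theta\|+\Big(B+\frac\rho2\Big)\sum_{t\ge0}\Pr\{\text{slot }t\text{ is bad}\}\le\|\theta\|+C.$$
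Let $n\to\infty$. ∎
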